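\documentclass[12pt, letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\CI}{\mathcal{C}^{\infty}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\df}{\coloneqq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Aharonov--Bohm level repulsion]{Level repulsion and a trace formula for the Aharonov--Bohm Hamiltonian on a torus}
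\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider one Aharonov--Bohm solenoid of flux $\alpha\in(0,1)$ on a flat torus, in the uniform field that balances its flux. We prove that every gap between consecutive eigenvalues is at least $\alpha$ times the mean gap, that the gaps do not concentrate at their mean, and that on mesoscopic windows the number variance is $(1-\alpha)^2$ times the Poisson value. The spectrum is therefore of intermediate type. We also show that it satisfies an exact Toda equation, from which we derive a trace formula that is uniform over polynomially long closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fine distribution of the eigenvalues of the magnetic Hamiltonian
\begin{equation}\label{ham}
P_\xi=\Big(\frac1i\nabla-\vec A+\xi\Big)^2-\frac\alpha2\quad\text{on }\TT\setminus\{0\},\qquad \curl\vec A=\frac\alpha2-2\pi\alpha\,\delta_0 .
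\end{equation}
Here $\TT=\RR^2/\Lambda$ is an arbitrary flat torus, scaled to have area $4\pi$, and $0<\alpha<1$. We take the Friedrichs extension; $\vec A$ is given in Section \ref{s:op}. The total flux through a closed surface is quantized, so a single solenoid has to be accompanied by a background field, and we choose the uniform field that makes the total flux zero. The constant $-\alpha/2$ is only a normalization.

The vector $\xi$ records the fluxes through the two cycles of $\TT$. Up to gauge it lies in $\TT^*=\RR^2/\Lambda^*$, where $\Lambda^*=\{\kappa:\kappa\cdot\Lambda\subset2\pi\mathbf Z\}$, and we write $\la\cdot\ra$ for the average over $\xi\in\TT^*$. The eigenvalues
$$0\le E_0(\xi)\le E_1(\xi)\le\cdots$$
are also the Bloch bands of a periodic array of solenoids in the plane. By Weyl's law $E_j\sim j$, so \emph{the mean gap equals one}.

Eigenvalues of integrable systems are expected to behave like a Poisson process \cite{BT}, and those of chaotic systems like eigenvalues of random matrices \cite{BoGS}. An integrable system with a diffracting solenoid is believed to belong to neither class. Its levels should repel, while its number variance should grow linearly with a slope strictly between $0$ and $1$ \cite{DJM,BGeS,BGS01}. This behavior is called \emph{intermediate statistics}. Our main result proves the first property for all eigenvalues of \eqref{ham}, and the second on mesoscopic windows:

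\begin{theorem}\label{t:main}
Let $\TT$ be any flat torus of area $4\pi$ and let $0<\alpha<1$.
\begin{enumerate}
\item For every $\xi$ the spectrum of $P_\xi$ is simple, and
$$E_{j+1}(\xi)-E_j(\xi)\ge\alpha\qquad\text{for all }j\ge0 .$$
At $\xi=0$ equality holds for every odd $j$.
\item The gaps do not concentrate at their mean:
$$\liminf_{N\to\infty}\frac1N\sum_{j<N}\big\la\,|E_{j+1}-E_j-1|\,\big\ra>0 .$$
\item Let $f\in\CI_c(\RR)$ be real, let $\epsilon>0$, and put $N_f=\sum_jf\big((E_j(\xi)-E)/L\big)$. If $\mathcal E\to\infty$ and $\mathcal E^{3/7+\epsilon}\le L=o(\mathcal E^{1/2})$, then
$$\frac1{\mathcal E}\int_{\mathcal E}^{2\mathcal E}\Big\la\big|N_f-\la N_f\ra\big|^2\Big\ra\,dE=(1-\alpha)^2L\int_\RR f^2+o(L).$$
\end{enumerate}
\end{theorem}

\begin{remark}
The Poisson and Wigner--Dyson laws both allow arbitrarily small gaps, so part (1) excludes them at the scale of individual levels. Part (2) excludes an asymptotically equally spaced spectrum, such as that of the Landau levels. The variance in part (3) would be $L\int f^2$ for a Poisson process and $\mathcal O(1)$ for the Wigner--Dyson ensembles. A version of part (1) for any number of solenoids is given in Theorem \ref{t:gap}.
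\end{remark}

Parts (2) and (3) rest on a closed system of equations for the eigenvalues alone.

\begin{theorem}\label{t:RS}
The functions $E_j(\xi)$ are real analytic. With $F_j(z)\df\prod_{i\ne j}\big(1-\alpha^2(z-E_i)^{-2}\big)$, they satisfy
\begin{equation}\label{RS}
|\nabla_\xi E_j|^2=4E_jF_j(E_j),\qquad \Delta_\xi E_j=4F_j(E_j)+4E_jF_j'(E_j).
\end{equation}
\end{theorem}

These are equations of rational Ruijsenaars--Schneider type \cite{RS}, with the Laplacian in $\xi$ in place of the second time derivative. The first one expresses the size of the current carried by an eigenfunction through the positions of the other eigenvalues.

Our third result is the trace formula behind part (3). Each $v\in\Lambda\setminus\{0\}$ labels a family of closed geodesics of length $|v|$. Write $v=m(v)v_0$ with $v_0$ primitive and $m(v)\geq1$, and set
\begin{equation}\label{av}
a_v\df\frac{\sin(\pi\alpha\, m(v))}{\pi\alpha\, m(v)} .
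\end{equation}

\begin{theorem}\label{t:trace}
Let $f\in\CI_c(\RR)$ and $\epsilon>0$. For large $E$, for $E^{3/7+\epsilon}\le L\le E^{1/2}$, and with $T=E^{1/2}/L$,
$$N_f-\la N_f\ra=\sum_{v\in\Lambda\setminus\{0\}}a_v\,e^{iv\cdot\xi}\int f\Big(\frac{x-E}L\Big)J_0\big(|v|\sqrt x\big)\,dx+\mathcal R,\qquad\big\la|\mathcal R|^2\big\ra\le CT^6 .$$
\end{theorem}

The geodesics that contribute have length up to about $T$, which may be a power of $E$. The remainder therefore controls the total effect of diffraction along polynomially long orbits, including orbits that pass straight through the solenoid many times.

The proofs start from the factorization $P_\xi=Q^*Q$, where $Q$ is a twisted Cauchy--Riemann operator. The operator $QQ^*$ has the same spectrum as $P_\xi$. On the other hand, it differs from $P_\xi+\alpha$ only by one boundary condition at the solenoid. Hence the spectrum interlaces with its own translate by $\alpha$, which is part (1) of Theorem \ref{t:main}. The same rank one relation turns second order perturbation theory in $\xi$ into a Toda equation, and Theorem \ref{t:RS} is read off from its poles. At high energy the Toda equation is a weakly nonlinear wave equation in $\xi$ and $\sqrt E$. We solve it by induction on $|v|$, with data at infinity supplied by the heat kernel. No parametrix for the diffracted wave is needed.

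The trace formula of Duistermaat--Guillemin \cite{DG} was extended to conic singularities by Hillairet \cite{Hil} and Ford--Wunsch \cite{FW}. Yang \cite{Yang}, whose paper is our starting point, extended it to finitely many solenoids in the plane, no three of them collinear. Eskin--Ralston \cite{ER} used wave trace singularities to detect Aharonov--Bohm fluxes. These results describe the singularity at one fixed length. Diffraction by a flux line in a rectangular billiard was analyzed semiclassically by Bogomolny--Pavloff--Schmit \cite{BPS}. For the same billiard, Bogomolny--Giraud--Schmit \cite{BGS01} predicted the slope of the number variance by averaging Aharonov--Bohm phases over families of periodic orbits. Our evaluation of the constant $(1-\alpha)^2$ follows their computation. For lattice points without a flux, smoothed counts in thin annuli were studied by Hughes--Rudnick \cite{HR}. The spacings of the different model of a point scatterer on a torus were studied by Rudnick--Uebersch\"ar \cite{RU}.

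Several algebraic ingredients are known. The factorization goes back to Aharonov--Casher \cite{AC}. Mine \cite{Mine} treated solenoids in a uniform field as a perturbation of the canonical commutation relation, in order to count eigenvalues between Landau levels, and Mine--Nomura \cite{MN} studied periodic arrays. A uniform gap for a one-dimensional Aharonov--Bohm oscillator was proved recently in \cite{HKN}. Rank one interlacing is the source of level repulsion in the matrix models of \cite{BS,BGS09,BGS11}. The Toda equation arises from chains of Laplace transformations in \cite{NV}, in the position variable rather than in $\xi$. Its relation with Ruijsenaars--Schneider particles is developed in \cite{KZ}.

To our knowledge, Theorem \ref{t:main} is the first proof of level repulsion of this kind for a non-separable Aharonov--Bohm Hamiltonian. It requires no randomness and no condition on the torus. The minimal gap $\alpha$ and the slope $(1-\alpha)^2$ are exactly those of the Ruijsenaars--Schneider random matrix ensemble \cite{BGS09,BGS11}, whose gaps equal $\alpha$ plus an exponential variable. We do not prove that the gaps of $P_\xi$ follow this law, nor that the number variance is linear on windows shorter than those in part (3). The background field is essential to our argument, so the results do not cover billiards without it.

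\section{Preliminaries}

In this section and the next we allow several solenoids. Throughout, $C$ and $c$ denote positive constants that may depend on the torus, the solenoids, $f$ and $\epsilon$.

\subsection{Operators and domains}\label{s:op}

Let $S=\{s_1,\dots,s_n\}\subset\TT$ with $n\geq 1$, let $X=\TT\setminus S$, and let $\alpha_i\in(0,1)$ and $\beta=\sum_i\alpha_i$. Let $G$ be an even solution of $\Delta G=2\pi\delta_0-\frac12$ on $\TT$, so that $G-\log|x|$ is smooth near $0$. Put
$$w=\exp\sum_i\alpha_iG(x-s_i),\qquad \vec A=(\partial_2\log w,-\partial_1\log w),\qquad D=\frac1i\nabla-\vec A+\xi .$$
Then $\curl\vec A=\frac\beta2-2\pi\sum_i\alpha_i\delta_{s_i}$. We define $P=P_\xi$ as the Friedrichs extension of $D_1^2+D_2^2-\beta/2$ from $\CI_c(X)$. The operator \eqref{ham} is the case $n=1$, $s_1=0$. Multiplication by $e^{i\kappa\cdot x}$ shows that the spectrum is $\Lambda^*$-periodic in $\xi$.

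On $X$ we have $[D_1,D_2]=i\beta/2$. Hence the differential expressions $Q=D_1+iD_2$ and $Q^\dagger=D_1-iD_2$ satisfy
\begin{equation}\label{ccr}
Q^\dagger Q=D_1^2+D_2^2-\beta/2,\qquad QQ^\dagger=Q^\dagger Q+\beta .
\end{equation}
In the complex coordinate $\zeta=x_1+ix_2$,
\begin{equation}\label{conj}
Q=we^{-i\xi\cdot x}\,\tfrac2i\partial_{\bar\zeta}\,w^{-1}e^{i\xi\cdot x},\qquad Q^\dagger=w^{-1}e^{-i\xi\cdot x}\,\tfrac2i\partial_{\zeta}\,we^{i\xi\cdot x}.
\end{equation}

Let $r=\dist(x,S)$. Near $s_i$, the potential is $-\alpha_i\nabla\varphi$ plus a smooth term, where $\varphi$ is the polar angle. Fourier series in $\varphi$ give the Hardy inequality $\|u/r\|\le C(\|Du\|+\|u\|)$ on $\CI_c(X)$. The form domain of $P$ is therefore
$$\V=\{u\in H^1(\TT):u/r\in L^2\}.$$
It is independent of $\xi$ and compactly embedded in $L^2$.

From now on $Q$ denotes the closed operator with domain $\V$, so that $P=Q^*Q$. The adjoint $Q^*$ acts as $Q^\dagger$ on the space $\dom(Q^*)$ of all $u\in L^2$ such that $Q^\dagger u$, computed in distributions on $X$, belongs to $L^2$. By \eqref{ccr},
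\begin{equation}\label{forms}
\V\subset\dom(Q^*),\qquad \|Q^*u\|^2=\|Qu\|^2+\beta\|u\|^2\quad\text{for }u\in\V .
\end{equation}

\begin{lemma}\label{l:index}
We have $\dim\ker Q=\dim\ker Q^*$ and $\dim\big(\dom(Q^*)/\V\big)=n$.
\end{lemma}

\begin{proof}
By \eqref{conj}, the solutions of $Qu=0$ on $X$ are $u=we^{-i\xi\cdot x}h$, where $h$ is holomorphic off the lifts of $S$ and $h(\zeta+v)=e^{i\xi\cdot v}h(\zeta)$ for $v\in\Lambda$. Near $s_i$ we have $w\asymp r^{\alpha_i}$. The Laurent expansion shows that $u\in L^2$ if and only if $h$ has at most simple poles, and that $u\in\V$ if and only if $h$ is entire. In the first case the functions $h$ form a space of dimension $n$, by the Riemann--Roch theorem. In the second case $h$ is bounded, hence constant.

Similarly, the solutions of $Q^\dagger u=0$ are $u=w^{-1}e^{-i\xi\cdot x}\bar h$ with $h$ holomorphic and $|h|$ periodic. Now $u\in L^2$ already forces $h$ to be entire, hence constant. Thus $\ker Q$ and $\ker Q^*$ both have dimension $1$ if $\xi\in\Lambda^*$, and dimension $0$ otherwise.

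The range of $Q$ is closed because $\V\subset L^2$ is compact. So $Q^*$ is Fredholm of index $0$. By \eqref{forms}, the restriction of $Q^*$ to $\V$ is injective with closed range. The orthogonal complement of this range is $\{u\in L^2:Qu=0\text{ on }X\}$, so the restriction has index $-n$. The codimension of $\V$ in $\dom(Q^*)$ is the difference of the two indices.
\end{proof}

\subsection{Closed geodesics and the heat trace}

For a function $g$ on $\TT^*$ and $v\in\Lambda$, write $\widehat g(v)=\la g\,e^{-iv\cdot\xi}\ra$. The $v$-th coefficient of a trace collects the loops in the homology class $v$.

\begin{lemma}\label{l:heat}
There are functions $a_v(t)$, independent of $\xi$, with $|a_v(t)|\le1$ and
$$\Tr e^{-tP_\xi}=\frac{e^{\beta t/2}}t\sum_{v\in\Lambda}a_v(t)\,e^{-|v|^2/4t}\,e^{iv\cdot\xi}.$$
As $t\to0$ we have $a_0(t)\to1$. If $n=1$ and $v\ne0$, then $a_v(t)$ tends to the number $a_v$ in \eqref{av}.
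\end{lemma}

\begin{proof}
Remove discs of radius $\rho$ around the solenoids and impose Dirichlet conditions. The potential is then smooth, and the Feynman--Kac--It\^o formula \cite{BHL} expresses the heat kernel through Brownian bridges that avoid the discs. As $\rho\to0$ the eigenvalues decrease to those of $P$, by the min-max principle. Almost every bridge avoids the lifts of $S$. Dominated convergence gives the stated formula, with
$$a_v(t)=\frac1{4\pi}\int_\TT\mathbf E\exp\Big(-i\int_b\vec A\Big)\,dx,$$
where $b$ is the bridge from $x$ to $x+v$ in time $t$. For almost every $x$ the segment $[x,x+v]$ avoids the solenoids. As $t\to0$, the stochastic integral then converges in probability to the integral over this segment.

Let $n=1$ and $v=mv_0$ with $v_0$ primitive. The closed geodesics parallel to $v_0$ that miss the solenoid fill one cylinder of area $4\pi$. Let $\Phi$ be the integral of $\vec A$ once around such a geodesic. By Stokes' theorem, $\Phi$ is an affine function of the height in the cylinder, with total variation $2\pi\alpha$. Its mean is zero because $\int_\TT\vec A=0$. Therefore
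\[
a_v(0+)=\frac1{2\pi\alpha}\int_{-\pi\alpha}^{\pi\alpha}e^{-im\Phi}\,d\Phi=a_v. \qedhere
\]
\end{proof}

In particular $\Tr e^{-tP}\sim1/t$, and Karamata's theorem gives $E_j\sim j$. This is uniform in $\xi$. Indeed $Q_\xi=Q_0+(\xi_1+i\xi_2)$, so the singular values $\sqrt{E_j}$ of $Q$ are $1$-Lipschitz in $\xi$.

\section{Level repulsion}

\begin{theorem}\label{t:gap}
For $n$ solenoids with total flux $\beta=\sum_i\alpha_i$, in any position, and for every $\xi$ and $j$,
$$E_{j+n}(\xi)-E_j(\xi)\ge\beta .$$
\end{theorem}

\begin{proof}
The nonzero eigenvalues of $QQ^*$ and $Q^*Q$ agree, with multiplicities. By Lemma \ref{l:index} the same is true of the eigenvalue zero. Hence the $E_j$ are also the min-max values of the form $\|Q^*u\|^2$ on $\dom(Q^*)$. By \eqref{forms}, the restriction of this form to $\V$ has min-max values $E_j+\beta$. The span of the first $j+n+1$ eigenfunctions of $QQ^*$ meets $\V$ in a space of dimension at least $j+1$. It follows that $E_j+\beta\le E_{j+n}$.
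\end{proof}

\emph{In the rest of the paper $n=1$, $s_1=0$ and $\beta=\alpha$.}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Only the case of equality remains. Let $\xi=0$. The map $u(x)\mapsto u(-x)$ anticommutes with $Q$. We have $\dom(Q^*)=\V\oplus\CC w^{-1}$, and $w^{-1}$ is even. Hence $QQ^*=P+\alpha$ on odd functions.

It follows that $Q^*$ maps the odd eigenfunctions of $P$ with eigenvalue $E$ bijectively onto the even ones with eigenvalue $E+\alpha$. Every even eigenfunction except the ground state $w$ arises in this way. So the positive eigenvalues split into pairs $\{E,E+\alpha\}$. By Theorem \ref{t:gap}, each pair consists of consecutive eigenvalues.
\end{proof}

Put $R=R(z)=(P-z)^{-1}$. The gap gives the Hilbert--Schmidt bound
\begin{equation}\label{HS}
\|R(z)\|_{\mathrm{HS}}^2=\sum_j|E_j-z|^{-2}\le C\big(d^{-1}+d^{-2}\big),\qquad d=\dist\big(z,[0,\infty)\big).
\end{equation}

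\section{The Toda equation and the motion of the levels}

Define two functions of $(z,\xi)$, both determined by the spectrum:
$$\phi\df-\Tr R^2,\qquad W\df\frac{\det(1-\alpha^2R^2)-1}{\alpha^2}=\frac1{\alpha^2}\bigg(\prod_j\Big(1-\frac{\alpha^2}{(E_j-z)^2}\Big)-1\bigg).$$
Formally, if $\tau(z)=\det(P-z)$, then $\phi=\partial_z^2\log\tau$ and $1+\alpha^2W=\tau(z+\alpha)\tau(z-\alpha)/\tau(z)^2$. Equation \eqref{toda} below is thus a differentiated form of the two-dimensional Toda equation for $\tau$.

Let $\widetilde R=(QQ^*-z)^{-1}$. It has the same eigenvalues as $R$.

\begin{lemma}\label{l:det}
For $z\notin[0,\infty)$ we have $W=-\Tr(\widetilde RR)$.
\end{lemma}

\begin{proof}
By analyticity we may take $z<0$. Let $K=\widetilde R(z)-R(z-\alpha)$. By \eqref{forms}, the range of $K$ is orthogonal to $\V$ for the inner product $(Q^*u,Q^*u')-z(u,u')$ on $\dom(Q^*)$. Hence $K$ has rank at most one.

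It follows that $\widetilde R-R=K-\alpha R(z-\alpha)R(z)$ is of trace class, and that its trace tends to zero as $z\to-\infty$. The $z$-derivative of this trace is $\Tr\widetilde R^2-\Tr R^2=0$. So $\Tr(\widetilde R-R)=0$.

The resolvent identity $R(z-\alpha)(1+\alpha R)=R$ gives
$$(1-\alpha\widetilde R)(1+\alpha R)=1-\alpha K(1+\alpha R).$$
This is a rank one perturbation of the identity, so its determinant is
$$1+\Tr\big(\alpha R-\alpha\widetilde R-\alpha^2\widetilde RR\big)=1-\alpha^2\Tr(\widetilde RR).$$
We compute the same determinant in a second way. If $B_1,B_2$ are Hilbert--Schmidt and $B_1+B_2$ is of trace class, then \cite[Chapter 9]{Sim}
$$\det\big((1+B_1)(1+B_2)\big)={\det}_2(1+B_1)\,{\det}_2(1+B_2)\,e^{\Tr(B_1+B_2)},$$
where ${\det}_2(1+B)=\prod(1+b_j)e^{-b_j}$ over the eigenvalues of $B$. For $B_1=-\alpha\widetilde R$ and $B_2=\alpha R$, the right side equals $\prod_j\big(1-\alpha^2(E_j-z)^{-2}\big)$.
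\end{proof}

\begin{proposition}\label{p:toda}
For $z\notin[0,\infty)$,
\begin{equation}\label{toda}
\tfrac14\Delta_\xi\phi=\partial_z^2(zW).
\end{equation}
\end{proposition}

\begin{proof}
Identify $\xi$ with $\xi_1+i\xi_2$ in this proof. Then $P_\xi=P_0+\xi Q_0^\dagger+\bar\xi Q_0+|\xi|^2$. The first order terms have relative bound zero, so the domain of $P_\xi$ is fixed. We have $\partial_{\bar\xi}P=Q$, $\partial_\xi P=Q^\dagger$ and $\partial_\xi Q=1$.

The operators $QR$ and $Q^\dagger R$ are bounded and $R$ is Hilbert--Schmidt, so all the traces below exist. We find $\partial_{\bar\xi}\Tr R^2=-2\Tr(QR^3)$, and then
$$\partial_\xi\partial_{\bar\xi}\Tr R^2=2\Tr\Big(\sum_{i=1}^3QR^iQ^\dagger R^{4-i}-R^3\Big)=\Tr\,\partial_z^2\big(QRQ^\dagger R-R\big).$$
On $\dom(Q^*)$ we have $QRQ^*=QQ^*\widetilde R=1+z\widetilde R$. The range of $R$ lies in $\V\subset\dom(Q^*)$, so $QRQ^\dagger R-R=z\widetilde RR$. Now apply Lemma \ref{l:det}.
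\end{proof}

\begin{proof}[Proof of Theorem \ref{t:RS}]
The $E_j$ are simple eigenvalues of an analytic family, so they are real analytic. Both sides of \eqref{toda} are meromorphic in $z$. Near $z=E_j$, modulo holomorphic functions,
$$\Delta_\xi\phi\equiv\partial_z^2\Big(\frac{\Delta_\xi E_j}{E_j-z}-\frac{|\nabla_\xi E_j|^2}{(E_j-z)^2}\Big),\qquad zW\equiv-\frac{zF_j(z)}{(z-E_j)^2}.$$
Comparing the principal parts gives \eqref{RS}.
\end{proof}

\section{The trace formula}

We write $z=k^2$ with $h\df\im k>0$, and we regard $\phi$ and $W$ as functions of $(k,\xi)$. The nonlinear part of \eqref{toda} is $Z\df W-\phi$.

\subsection{Complex quasimomenta}

We first continue $\phi$ and $W$ to complex $\xi$.

\begin{lemma}\label{l:tube}
The functions $\phi$ and $W$ are holomorphic on the set of $(k,\xi)\in\CC\times\CC^2$ where $\mu\df\im k-|\im\xi|>0$. There is a constant $C_0$ such that, wherever $\eta\df|k|\mu\ge C_0$,
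$$W=\mathcal O(\eta^{-1}),\qquad Z=\tfrac12\alpha^2W^2+\mathcal O(\eta^{-3}).$$
\end{lemma}

\begin{proof}
For $\xi=\xi'+i\sigma$ with $\xi',\sigma\in\RR^2$ we have $P_\xi=P_{\xi'}+2i\sigma\cdot D-|\sigma|^2$, with $D$ taken at $\xi'$. Let $u$ be a unit vector in the domain and $p=\|Qu\|$. Then $|(\sigma\cdot Du,u)|\le|\sigma||(Qu,u)|\le|\sigma|p$. So $(P_\xi u,u)$ lies on the segment joining the points $(p\pm i|\sigma|)^2$, and hence in the convex set $\{q^2:|\im q|\le|\sigma|\}$.

The distance from $k^2$ to this set is at least $\mu^2$. Thus $R=(P_\xi-k^2)^{-1}$ exists and $\|R\|\le\mu^{-2}$. The relative bound for $\sigma\cdot D$ then gives
\begin{equation}\label{poly}
\|R\|_{\mathrm{HS}}\le C\|(P_{\xi'}+1)R\|\le C(1+|k|)^2(1+\mu^{-2}).
\end{equation}
This proves the holomorphy.

Next fix $(k_0,\xi'+i\sigma)$ with $\eta\ge1$. For $\im s\ge0$ put
$$k=\re k_0+i\mu+|\sigma|s,\qquad \xi=\xi'+s\sigma,\qquad g(s)=\frac{k^2\phi(k,\xi)}{k+i|k_0|}.$$
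The value of $\mu$ is constant on this half-plane, so $g$ is polynomially bounded by \eqref{poly}. For real $s$, the vector $\xi$ is real and $\dist(k^2,[0,\infty))\ge|k|\mu$. By \eqref{HS},
$$|g(s)|\le C\big(\mu^{-1}+|k_0|^{-1}\mu^{-2}\big)\le C\mu^{-1}.$$
The Phragm\'en--Lindel\"of principle gives the same bound at $s=i$. We conclude that $\phi=\mathcal O(\eta^{-1})$ whenever $\eta\ge1$.

Changing $z=k^2$ by at most $\eta/2$ changes $k$ by at most $\mu/2$. For $\eta\ge C_0$, Cauchy's estimate therefore gives $\partial_z^2\phi=\mathcal O(\eta^{-3})$ on $[z-\alpha,z+\alpha]$. Summing over the eigenvalues, we have
$$1+\alpha^2W(z)=\exp\int_{-\alpha}^{\alpha}(\alpha-|x|)\,\phi(z+x)\,dx=\exp\big(\alpha^2\phi(z)+\mathcal O(\eta^{-3})\big).$$
Expanding the exponential proves both estimates.
\end{proof}

Now shift the integration over $\xi$ to $\im\xi=-(h-\mu)v/|v|$. If $0<\mu\le h$ and $\eta=|k|\mu\ge C_0$, we obtain for all $v\in\Lambda$
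\begin{equation}\label{coef}
\eta\,|\widehat W(v)|+\eta^2|\widehat Z(v)|+\eta^3\big|\widehat Z(v)-\tfrac12\alpha^2\widehat{W^2}(v)\big|\le Ce^{-(h-\mu)|v|}.
\end{equation}

\subsection{The contribution of one family of geodesics}

Put $y_v(k)=k^2\widehat W(v)$. The Fourier coefficients of \eqref{toda} read $\partial_z^2y_v=-\frac14|v|^2\widehat\phi(v)$. In the variable $k$ this is
\begin{equation}\label{ode}
y_v''-k^{-1}y_v'+|v|^2y_v=|v|^2k^2\widehat Z(v).
\end{equation}
In particular $y_0$ is an affine function of $z$. It is bounded as $z\to-\infty$ by \eqref{coef}, so it is constant, and $\widehat W(0)=\mathcal O(|k|^{-2})$.

For $v\ne0$, the homogeneous equation has the solutions $kJ_1(|v|k)$ and
$$Y_v(k)\df\frac{i\pi}2|v|\,k\,H_1^{(1)}(|v|k).$$
For $|v||k|\ge1$ they satisfy
\begin{equation}\label{bessel}
|Y_v|\le C_1|v|^{1/2}|k|^{1/2}e^{-|v|h},\qquad |kJ_1(|v|k)|\le C|v|^{-1/2}|k|^{1/2}e^{|v|h},
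\end{equation}
and their Wronskian has modulus $|v||k|$.

\begin{proposition}\label{p:main}
There are constants $C,C_2$ with the following property. For $v\ne0$ and $k$ in
$$\Omega_v\df\{k:\ h>0,\ |k|\ge C_2|v|^7,\ |k|h\ge C_0\},$$
we have
\begin{equation}\label{yv}
|y_v-a_vY_v|\le C\big(|v|^4+|v|/h\big)e^{-|v|h}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|v|$, and prove \eqref{yv} together with
\begin{equation}\label{ind}
|y_v|\le2C_1|v|^{1/2}|k|^{1/2}e^{-|v|h}\qquad\text{for }k\in\Omega_v,\ h\ge1 .
\end{equation}
The constants $C$ below are independent of $v$ and of $C_2$, provided that $C_2$ is large. Let $\ell$ be the length of a shortest nonzero vector of $\Lambda$. We apply \eqref{coef} with $\mu=\min(h,\ell/(2|v|))$. This is allowed on $\Omega_v$, and $e^{\mu|v|}\le C$.

\emph{Step 1: the nonlinear term.} For $h\le1$, \eqref{coef} gives
\begin{equation}\label{low}
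|k^2\widehat Z(v)|\le C\big(|v|^2+h^{-2}\big)e^{-|v|h}.
\end{equation}
We claim that for $h\ge1$,
\begin{equation}\label{high}
|k^2\widehat Z(v)|\le C\big(|v|^3|k|^{-1}+|v|^2e^{-\ell h/4}\big)e^{-|v|h}.
\end{equation}
Here $\eta\asymp|k|/|v|$. By \eqref{coef} we may therefore replace $\widehat Z(v)$ by $\frac12\alpha^2\sum_{v_1+v_2=v}\widehat W(v_1)\widehat W(v_2)$. There are three kinds of terms.
\begin{itemize}
\item If $v_1=0$ or $v_2=0$, the term is $\mathcal O(|v||k|^{-3}e^{-|v|h})$.
\item There are $\mathcal O(|v|^2)$ terms with $0<|v_1|,|v_2|<|v|$. Since $\Omega_v\subset\Omega_{v_1}\cap\Omega_{v_2}$ and $|v_1|+|v_2|\ge|v|$, the induction hypothesis \eqref{ind} bounds each by $C|v||k|^{-3}e^{-|v|h}$.
\item In the remaining terms we may assume by symmetry that $|v_1|\ge|v|$ and $v_2\ne0$. Since $\mu\le h/2$, \eqref{coef} bounds the term by $C|v|^2|k|^{-2}e^{-|v|h}e^{-|v_2|h/2}$. The sum of the last factor over $v_2\ne0$ is $\mathcal O(e^{-\ell h/4})$.
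\end{itemize}
This proves \eqref{high}.

\emph{Step 2: integration from infinity.} The set $\Omega_v$ is connected and contains the vertical ray above each of its points. Solve \eqref{ode} by variation of constants, integrating along this ray from infinity. By \eqref{bessel}, \eqref{low} and \eqref{high}, the integral converges and defines a holomorphic solution $y^*$. Writing $k'=\re k+ih'$, we have
$$|y^*(k)|\le C|v|e^{-|v|h}\int_h^\infty\Big|\frac k{k'}\Big|^{1/2}\big|k'^2\widehat Z(v,k')\big|e^{|v|h'}dh'\le C\big(|v|^4+|v|/h\big)e^{-|v|h}.$$
Here we used $\int_h^\infty|k'|^{-3/2}dh'\le C|k|^{-1/2}$. The difference $y_v-y^*$ is a linear combination of $Y_v$ and $kJ_1(|v|k)$.

\emph{Step 3: the constants of integration.} Take $k=ih$ and let $h\to\infty$, with $v$ fixed. By Lemma \ref{l:heat},
$$\widehat\phi(v)=-\int_0^\infty a_v(t)\,e^{\alpha t/2}e^{-h^2t-|v|^2/4t}\,dt=-\big(a_v+o(1)\big)\frac{|v|}hK_1(|v|h),$$
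because the weight $e^{-h^2t-|v|^2/4t}$ concentrates at $t=0$. Since $H^{(1)}_1(ix)=-\frac2\pi K_1(x)$, this says that $k^2\widehat\phi(v)=(a_v+o(1))Y_v$. Both $k^2\widehat Z(v)$ and $y^*$ are $o(Y_v)$ in this limit, while $kJ_1(|v|k)$ grows exponentially. Hence $y_v=a_vY_v+y^*$, which is \eqref{yv}.

Finally, on $\Omega_v$ we have $|v|^4\le C_2^{-1/2}|v|^{1/2}|k|^{1/2}$. Since $|a_v|\le1$, \eqref{yv} implies \eqref{ind} once $C_2$ is large enough. This closes the induction.
\end{proof}

\subsection{Summing over the families}

\begin{proof}[Proof of Theorem \ref{t:trace}]
Put $\lambda=\sqrt E$, so that $1\le T\le\lambda^{1/7-2\epsilon}$. Let $\tilde f\in\CI_c(\CC)$ be an almost analytic extension of $f$, and let $g(z)=\tilde f((z-E)/L)$. The Helffer--Sj\"ostrand formula gives
$$N_f=\frac1\pi\int_\CC\partial_{\bar z}g\,\Tr\big(R(z)-R(-1)\big)\,dA(z).$$
The trace in the integrand has $z$-derivative $-\phi$. By \eqref{toda}, its $v$-th Fourier coefficient equals $4|v|^{-2}\partial_zy_v$ plus a constant on $\CC\setminus[0,\infty)$, for each $v\ne0$. The constant does not contribute to the integral.

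The function $4|v|^{-2}\partial_zY_v=i\pi H^{(1)}_0(|v|k)$ jumps by $2\pi iJ_0(|v|\sqrt x)$ across the positive axis. Using it in place of $4|v|^{-2}\partial_zy_v$ therefore produces the integral in the theorem. After an integration by parts in $x=\re z$,
$$\widehat{\mathcal R}(v)=-\frac4{\pi|v|^2}\int_\CC\partial_x\partial_{\bar z}g\,\big(y_v-a_vY_v\big)\,dA(z).$$
On the support of $g$ we have $|k|\asymp\lambda$ and $|\im z|/L\asymp hT$. Moreover, $|\partial_x\partial_{\bar z}g|\le C_ML^{-2}(hT)^M$ for every $M$. We split the integral into three parts.

First consider the region $hT\le\lambda^{-\epsilon}$. There we use \eqref{bessel} and the bound $|y_v|\le C\lambda^2(1+|\im z|^{-2})$, which follows from Lemma \ref{l:det} and \eqref{HS}. The contribution is $\mathcal O(\lambda^{-\infty}|v|^{-3/2})$.

In the rest of the support $h\ge\lambda^{-1/7+\epsilon}$. Where $k\notin\Omega_v$, we must have $|v|\ge c\lambda^{1/7}$, and so $|v|h\ge c\lambda^\epsilon$. By \eqref{bessel}, and by \eqref{coef} with $\mu=h/2$, this part contributes $\mathcal O(\lambda^{-\infty}|v|^{-2})$.

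Where $k\in\Omega_v$, we use \eqref{yv}. With $s=hT$, the contribution is at most
$$C_M|v|^{-2}\int_0^Cs^M\Big(|v|^4+\frac{|v|T}s\Big)e^{-|v|s/T}ds\le C_M\Big(|v|^2+\frac T{|v|}\Big)\Big(1+\frac{|v|}T\Big)^{-M}.$$
Taking $M=4$ and summing the squares over $v\neq 0$ gives $\la|\mathcal R|^2\ra\le CT^6$.
\end{proof}

\section{Applications to the spectral statistics}

\subsection{The number variance}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
We keep the notation $\lambda=\sqrt E$ and $T=\lambda/L$, and we may assume that $\epsilon$ is small. For $E\in[\mathcal E,2\mathcal E]$ we have $T\to\infty$ and $T^6=o(L)$. Let $I_v$ be the integral in Theorem \ref{t:trace}. By that theorem and Parseval's identity, it suffices to find the average over $E$ of $\sum_{v\ne0}a_v^2I_v^2$.

The terms with $|v|>T\lambda^\epsilon$ sum to $\mathcal O(\lambda^{-\infty})$, by integration by parts. For the other terms we use the asymptotics of $J_0$ and the expansion $\sqrt{E+Lx}=\lambda+x/(2T)+\mathcal O(T^{-2}\lambda^{-1})$. With $\mathcal Ff(t)=\int e^{itx}f(x)\,dx$, they give
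$$I_v=L\sqrt{\frac2{\pi\lambda|v|}}\,\bigg(\re\Big[e^{i(\lambda|v|-\pi/4)}\mathcal Ff\Big(\frac{|v|}{2T}\Big)\Big]+\mathcal O(\lambda^{-1+\epsilon})\bigg).$$
The squares of the error terms sum to $o(L)$. The square of the main term has a part with the phase $e^{\pm2i\lambda|v|}$. Averaging over $E$ gains a factor $(\lambda|v|)^{-1}$ in this part, so it also contributes $o(L)$. What remains is the average of
\begin{equation}\label{diag}
\frac{L^2}{\pi\lambda}\sum_{v\ne0}\frac{a_v^2}{|v|}\,\Big|\mathcal Ff\Big(\frac{|v|}{2T}\Big)\Big|^2 .
\end{equation}

The disc of radius $r$ contains $(1+o(1))r^2/4$ points of $\Lambda$. Those with $m(v)=m$ have density $6/(\pi m)^2$. The Fourier series of the fourth Bernoulli polynomial gives
$$\sum_{m\ge1}\frac{\sin^2(\pi\alpha m)}{m^4}=\frac{\pi^4}6\alpha^2(1-\alpha)^2 .$$
Consequently
$$\sum_{0<|v|\le r}a_v^2\sim\frac{r^2}4\sum_{m\ge1}\frac6{\pi^2m^2}\cdot\frac{\sin^2(\pi\alpha m)}{\pi^2\alpha^2m^2}=(1-\alpha)^2\frac{r^2}4 .$$
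By partial summation, the sum in \eqref{diag} equals
$$(1-\alpha)^2T\int_0^\infty|\mathcal Ff|^2+o(T)=\pi(1-\alpha)^2T\int f^2+o(T).$$
Since $L^2T/\lambda=L$, the result follows.
\end{proof}

\subsection{The gaps}

By Theorem \ref{t:RS}, an equally spaced block of levels would have to slide rigidly as $\xi$ varies. We show that finite speed of propagation forbids this.

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Put $g_j=E_{j+1}-E_j$ and $k_j=\sqrt{E_j}$. Suppose that
\begin{equation}\label{contra}
\sum_{j<N}\la|g_j-1|\ra=o(N)
\end{equation}
along a sequence $N\to\infty$. Fix $B\ge2$, and set $\lambda=\sqrt N/(2B)$ and $\delta=B^2/\lambda$. The constants $C$ below do not depend on $B$, whereas the $o(\cdot)$ terms may.

\emph{Step 1: an inequality for the counting function.} Let $\chi\in\CI_c((-1,1))$ be even and nonnegative, with integral one, and let $\Theta$ be its odd primitive. For real $k$ define the locally finite sum
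$$\nu(k,\xi)=\sum_j\Big[\Theta\Big(\frac{k-k_j}\delta\Big)+\Theta\Big(\frac{k+k_j}\delta\Big)\Big].$$
By part (1) of the theorem and the bound $|\nabla_\xi k_j|\le1$, for large $N$ we have
\begin{equation}\label{nu}
|\nabla_\xi\nu|\le\partial_k\nu\le C(\lambda+|k|),\qquad\text{and hence}\qquad|\nu-\la\nu\ra|\le C(\lambda+|k|).
\end{equation}

The Fourier transform of $\partial_k\nu$ in $k$ is $2\,\mathcal F\chi(\delta t)\Tr\cos(t\sqrt{P_\xi})$. On the universal cover, waves travel with speed at most one. The usual energy estimate applies here because $\V$ is stable under multiplication by Lipschitz functions. Hence the $v$-th coefficient of the wave trace vanishes for $|t|<|v|$. Since $\nu$ is odd in $k$, the Fourier transform of $k\mapsto\widehat\nu(k,v)$ also vanishes for $|t|<|v|$.

Fix a nonzero Schwartz function $\omega_0$ with compactly supported Fourier transform, and put $\omega(k)=\omega_0(k/\lambda)$. For large $N$ and all $v\neq0$, the Fourier transform of $\omega\,\widehat\nu(\cdot,v)$ is supported in $|t|\ge|v|/2$. Plancherel's theorem in $L^2(\RR\times\TT^*)$, with normalized measure on $\TT^*$, and \eqref{nu} now give
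\begin{equation}\label{causal}
\|\omega\nabla_\xi\nu\|\le2\big\|\partial_k\big(\omega(\nu-\la\nu\ra)\big)\big\|\le2\big\|\omega\,(\partial_k\nu-2|k|)\big\|+C\lambda^{1/2}.
\end{equation}
In the last step we used that subtracting the mean in $\xi$ minimizes the $L^2$ norm.

\emph{Step 2: nearly equally spaced levels slide.} By part (1), $F_j$ is uniformly bounded on the disc $|z-E_j|\le\alpha/2$. So \eqref{RS} gives $|\Delta_\xi E_j|\le C(1+E_j)$. Integrating by parts on $\TT^*$ and using \eqref{contra}, we obtain
$$\sum_{j<N}\la|\nabla_\xi g_j|^2\ra=-\sum_{j<N}\la(g_j-1)\Delta_\xi g_j\ra=o(N^2).$$
We can therefore choose $\epsilon_N\to0$ and $M_N\to\infty$ so that, on average over $\xi$, all but $o(N)$ indices $j<N$ satisfy
$$|g_i-1|+\lambda^{-1}|\nabla_\xi g_i|\le\epsilon_N\qquad\text{for all }|i-j|\le M_N .$$
Call these indices good.

Consider the range $\lambda/B\le k\le B\lambda$, which only involves indices below $N$. The other indices have $\sum g_j=o(N)$ on average, by \eqref{contra}. So outside a set of $(k,\xi)$ of measure $o(\lambda)$, the point $k$ lies in $[k_j,k_{j+1})$ with $j$ good.

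At such a point, consider the boundedly many $k_i$ within distance $\delta$ of $k$. They have spacing $(1+o(1))/(2k)$, and their gradients agree up to $o(1)$. By \eqref{RS},
$$|\nabla_\xi k_i|^2=F_i(E_i)=\gamma^2+o(1),\qquad\gamma\df\prod_{m\ge1}\Big(1-\frac{\alpha^2}{m^2}\Big)=\frac{\sin\pi\alpha}{\pi\alpha}>0,$$
where the distant factors of $F_i$ are controlled by part (1). Since $k\delta\ge B$, a Riemann sum estimate gives
$$\partial_k\nu=2k\big(1+\mathcal O(1/B)+o(1)\big),\qquad|\nabla_\xi\nu|=(\gamma+o(1))\,\partial_k\nu .$$
Negative $k$ are treated by symmetry, and all remaining points by \eqref{nu}.

Now divide \eqref{causal} by $\lambda^{3/2}$, let $N\to\infty$, and then let $B\to\infty$. The right side tends to zero. The left side tends to $2\gamma\|x\omega_0(x)\|_{L^2(\RR)}>0$. This contradiction completes the proof.
\end{proof}

\end{document}
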